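\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\dd}{\,d}

\title[Zero Toeplitz products by factorization]{Zero products of Toeplitz operators\\ on the Fock space by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B35, Secondary 30H20}
\keywords{Toeplitz operators, Zero-product problem, Fock space}

\begin{document}
\begin{abstract}
We give short proofs of Qin's two theorems on zero products of Toeplitz operators on the Fock space $F^2(\mathbb C^n)$. For $n\ge2$, we show that the Toeplitz operators with his two Schwartz symbols factor, and that their product vanishes because $(1-A)(1+A^2)(1+A)=0$ for an operator $A$ of order four. For $n=1$, we obtain his theorem on symbols of Gaussian growth with a Gaussian in place of a theta function. Both proofs rest on one scalar integral, which is computed in polar coordinates.
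\end{abstract}
\maketitle

\section{Introduction}

Let $dV$ be Lebesgue measure on $\Cn$, and let $d\mu=\pi^{-n}e^{-|z|^2}\dd V$. The Fock space $F^2(\Cn)$ consists of the entire functions in $L^2(\Cn,d\mu)$. The space $\mathcal P$ of holomorphic polynomials is dense in it. A bounded measurable function $u$ defines the bounded Toeplitz operator
\begin{equation}\label{eq:toeplitz}
 (T_uh)(z)=\int_{\Cn}u(w)h(w)e^{w^*z}\dd\mu(w),\quad h\in F^2(\Cn),
\end{equation}
where points of $\Cn$ are columns and $*$ is the conjugate transpose.

On the Hardy space of the circle, a product of Toeplitz operators with nonzero bounded symbols is never zero. This is due to Brown and Halmos \cite{BH} for two factors and to Aleman and Vukoti\'c \cite{AV} in general. On the Fock space, Bauer and Le \cite{BL} found a zero product with three nonzero bounded radial symbols. For two factors they considered the classes
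$$
 \mathcal D_c=\{u:\ e^{-c|\cdot|^2}u\in L^\infty(\Cn)\},\quad 0<c<1.
$$
They excluded nontrivial zero products when one symbol is radial, and they asked about the general case \cite[Question A]{BL}.

\begin{question}\label{q:BL}
If $f,g\in\mathcal D_c$ with $c<1$ and $T_fT_g=0$, must $f$ or $g$ vanish almost everywhere?
\end{question}

Qin \cite{Qin} recently showed that the answer is no. His main theorem is the following. Here $\mathcal S(\Cn)$ is the Schwartz class of $\mathbb R^{2n}$, and a function is called nonradial if it does not agree almost everywhere with a function of $|z|$.

\begin{theorem}[{\cite[Theorem 1.1]{Qin}}]\label{thm:main}
For $n\ge2$ and $z\in\Cn$, put
$$
 X=|z_1|^2-|z_2|^2,\quad Y=2\operatorname{Im}(\overline z_1z_2),\quad
 Z=2\operatorname{Re}(\overline z_1z_2),
$$
and let
\begin{align*}
 f(z)&=2e^{-|z|^2}\bigl\{ie^{-2iY}\sin(2(X-Z))-e^{2iY}\sin(2(X+Z))\bigr\},\\
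 g(z)&=2e^{-|z|^2}\bigl\{e^{-2iY}\cos(2(X+Z))+ie^{2iY}\cos(2(X-Z))\bigr\}.
\end{align*}
These are nonradial functions in $\mathcal S(\Cn)$ of modulus at most $4e^{-|z|^2}$. The operators $T_f$ and $T_g$ on $F^2(\Cn)$ are nonzero, and $T_fT_g=0$.
\end{theorem}

The proof in \cite{Qin} writes each symbol as a sum of four Gaussians indexed by matrices. It then tabulates the sixteen resulting matrix products, sorts them into seven classes, and checks that the coefficients cancel in each class. We replace that computation by one identity. If two operators satisfy $A^2=B^2$ and $A^4=1$, then
\begin{equation}\label{eq:identity}
 (1-A)(1+iB)\cdot(1-iB)(1+A)=(1-A)(1+A^2)(1+A)=0,
\end{equation}
whether or not they commute. Take for $A$ and $B$ the substitutions
$$
 (z_1,z_2)\mapsto(-iz_1,iz_2)\quad\text{and}\quad(z_1,z_2)\mapsto(-z_2,z_1)
$$
acting on $\mathcal P$. Both have square $(z_1,z_2)\mapsto(-z_1,-z_2)$. We show that $T_f$ and $T_g$ are the two halves of the left side of \eqref{eq:identity}, up to invertible factors on the outside. The symbols, and the idea of using Gaussians indexed by unitary matrices, are Qin's. The factorization is the new step.

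Qin's second theorem concerns $n=1$ and allows unbounded symbols. It uses the extension $\widetilde T_u$ of $T_u$ from \cite[Definition 4.1]{BL}, whose definition is given in Section \ref{sec:one}.

\begin{theorem}[{\cite[Theorem 1.2]{Qin}}]\label{thm:one}
For $n=1$ and every $c\in(1/2,1)$ there exist smooth nonradial $f,g\in\mathcal D_c$ with the following properties. The operators $\widetilde T_f$ and $\widetilde T_g$ in $F^2(\mathbb C)$ are nonzero and are defined on $\mathcal P$. For each $p\in\mathcal P$, the function $\widetilde T_gp$ lies in the domain of $\widetilde T_f$, and $\widetilde T_f\widetilde T_gp=0$. If $c\ge3/4$, then $g$ is bounded.
\end{theorem}

The construction in \cite{Qin} uses a Jacobi theta function and the double Fourier series of its weighted modulus. We keep the general shape of Qin's symbols but use $e^{\sigma z^2}$ instead. Its weighted modulus depends only on $\operatorname{Im}z$, so the zero product follows from Fubini's theorem.

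No result of \cite{Qin} is used in the proofs below.

\section{Gaussian symbols}

We begin with the classical reproducing formula, allowing a complex weight.

\begin{lemma}\label{lem:scalar}
Let $\varphi$ be entire on $\mathbb C$ with $|\varphi(w)|\le Ce^{\tau|w|^2}$, where $0\le\tau<\operatorname{Re}\lambda$. Then
\begin{equation}\label{eq:scalar}
 \frac1\pi\int_{\mathbb C}\varphi(w)e^{z\overline w-\lambda|w|^2}\dd V(w)
 =\lambda^{-1}\varphi(z/\lambda)\quad(z\in\mathbb C).
\end{equation}
\end{lemma}

\begin{proof}
The integral converges absolutely. If $\varphi(w)=\sum a_mw^m$, the mean of $\varphi(w)e^{z\overline w}$ over the circle $|w|^2=t$ is $\sum a_mz^mt^m/m!$. Multiply by $e^{-\lambda t}$ and integrate over $t>0$ to get $\sum a_mz^m\lambda^{-m-1}$. Termwise integration is allowed because $\sum|a_m||z|^m(\operatorname{Re}\lambda)^{-m}<\infty$.
\end{proof}

Now let $n\ge2$. Write $z=(\xi,z')$ with $\xi\in\mathbb C^2$ and $z'\in\mathbb C^{n-2}$, where $z'$ is absent if $n=2$. For an invertible $2\times2$ matrix $M$, define operators on $\mathcal P$ by
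$$
 (R_Mh)(z)=h(M^{-1}\xi,z'),\quad (\Lambda h)(z)=2^{-n-2}h(\xi/4,z'/2).
$$
They are bijections of $\mathcal P$, and $R_MR_N=R_{MN}$. Let $I$ be the $2\times2$ identity matrix, and let
$$
 E_1=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
 E_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
 E_3=E_1E_2=\begin{pmatrix}0&i\\i&0\end{pmatrix}
$$
be the quaternion units. They anticommute, and each has square $-I$.

The next lemma says that certain Gaussian symbols act by substitution. It is equivalent to the kernel formula in \cite[Lemmas 2.1 and 3.1]{Qin}. Its analogue for radial Gaussians is well known, see for example \cite{Coburn}.

\begin{lemma}\label{lem:gaussian}
For $M=\frac12(I+\varepsilon_1E_1+\varepsilon_2E_2+\varepsilon_3E_3)$ with $\varepsilon_j=\pm1$, put
$$
 s_M(z)=e^{-|z|^2}e^{-2i(\varepsilon_1X+\varepsilon_2Y+\varepsilon_3Z)}.
$$
Then $T_{s_M}=\Lambda R_M$ on $\mathcal P$.
\end{lemma}

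\begin{proof}
The forms $\xi^*E_1\xi$, $\xi^*E_2\xi$, $\xi^*E_3\xi$ equal $iX$, $iY$, $iZ$, so
$$
 s_M(z)e^{-|z|^2}=\exp(-4\xi^*M\xi-2|z'|^2).
$$
The matrix $\sum\varepsilon_jE_j$ is skew-Hermitian with trace $0$ and determinant $3$. Hence $4M$ has an orthonormal eigenbasis, with eigenvalues $2\pm2\sqrt3\,i$ whose product is $16$. Write \eqref{eq:toeplitz} in this basis and apply \eqref{eq:scalar} in each variable, with $\lambda=2\pm2\sqrt3\,i$ in the first two and $\lambda=2$ in the others. For $h\in\mathcal P$ this gives
\[
 (T_{s_M}h)(z)=\frac1{16\cdot2^{n-2}}\,h\bigl((4M)^{-1}\xi,z'/2\bigr)=(\Lambda R_Mh)(z).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Put $A=R_{E_1}$ and $B=R_{E_2}$. Then $A^2=B^2=R_{-I}$ and $A^4=1$, so \eqref{eq:identity} holds. Define matrices $U$ and $W$ by the first line below. The other lines follow by multiplying by $E_1$ and $E_2$.
\begin{equation}\label{eq:list}
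\begin{aligned}
 2U&=I-E_1-E_2-E_3,&\quad 2W&=I-E_1-E_2+E_3,\\
 2UE_1&=I+E_1-E_2+E_3,& 2E_1W&=I+E_1-E_2-E_3,\\
 2UE_2&=I+E_1+E_2-E_3,& 2E_2W&=I+E_1+E_2+E_3,\\
 2UE_1E_2&=I-E_1+E_2+E_3,& 2E_2E_1W&=I-E_1+E_2-E_3.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:factor}
For the symbols of Theorem \ref{thm:main}, we have on $\mathcal P$
\begin{equation}\label{eq:factor}
 T_f=i\Lambda R_U(1-A)(1+iB),\quad T_g=i\Lambda(1-iB)(1+A)R_W.
\end{equation}
\end{proposition}

\begin{proof}
Euler's formula gives
\begin{align*}
 e^{|z|^2}f&=i\bigl\{e^{2i(X+Y+Z)}-e^{2i(-X+Y-Z)}+ie^{2i(-X-Y+Z)}-ie^{2i(X-Y-Z)}\bigr\},\\
 e^{|z|^2}g&=i\bigl\{e^{2i(X+Y-Z)}+e^{2i(-X+Y+Z)}-ie^{2i(-X-Y-Z)}-ie^{2i(X-Y+Z)}\bigr\}.
\end{align*}
Reading down the two columns of \eqref{eq:list}, we see that
\begin{equation}\label{eq:sums}
\begin{aligned}
 f&=i(s_U-s_{UE_1}+is_{UE_2}-is_{UE_1E_2}),\\
 g&=i(s_W+s_{E_1W}-is_{E_2W}-is_{E_2E_1W}).
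\end{aligned}
\end{equation}
By Lemma \ref{lem:gaussian},
$$
 T_f=i\Lambda R_U(1-A+iB-iAB),\quad T_g=i\Lambda(1+A-iB-iBA)R_W,
$$
which is \eqref{eq:factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $s_M$ has modulus $e^{-|z|^2}$, and each of its derivatives is a polynomial times $s_M$. By \eqref{eq:sums}, $f$ and $g$ are Schwartz functions of modulus at most $4e^{-|z|^2}$. In particular, $T_f$ and $T_g$ are bounded.

The dilation $\Lambda$ commutes with every $R_M$. Hence \eqref{eq:factor} and \eqref{eq:identity} give
$$
 T_fT_g=-\Lambda^2R_U\,(1-A)(1+iB)(1-iB)(1+A)\,R_W=0
$$
on $\mathcal P$, and by density on $F^2(\Cn)$. Both operators are nonzero, because $\Lambda R_U$ is injective and
$$
 (1-A)(1+iB)z_1=(1+i)(z_1-z_2),\quad T_g1=2^{-n-1}(1+i).
$$

For nonradiality we use the same two points as \cite{Qin}. Let $t^2=\pi/8$. At $(t,0,\ldots,0)$ we have $(X,Y,Z)=(\pi/8,0,0)$, and neither symbol vanishes. At $(t,it,0,\ldots,0)/\sqrt2$ we have $(X,Y,Z)=(0,\pi/8,0)$, and both vanish. The two points have the same norm and the symbols are continuous, so both are nonradial.
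\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

Let $n=1$ and $e_j(z)=z^j/\sqrt{j!}$. A function $h\in F^2(\mathbb C)$ belongs to the domain of $\widetilde T_u$ if the integrals $b_j=\int uh\overline{e_j}\dd\mu$, $j\ge0$, converge absolutely and form a square summable sequence. In that case $\widetilde T_uh=\sum b_je_j$. If $u\in\mathcal D_c$ with $c<1$ and $h\in\mathcal P$, dominated convergence shows that the integral in \eqref{eq:toeplitz} is an entire function with Taylor series $\sum b_je_j$. Thus a polynomial lies in the domain exactly when that integral belongs to $F^2(\mathbb C)$, and $\widetilde T_u$ is then given by \eqref{eq:toeplitz}.

Put $\sigma=1-c\in(0,1/2)$ and $\gamma=1/(2\sigma)>1$. Fix a nonzero smooth function $\rho\ge0$ supported in $[1,2]$, and let
$$
 r(x)=\int_1^2\rho(t)e^{2itx}\dd t\quad(x\in\mathbb R).
$$
Then $r$ is a Schwartz function. Since $\rho$ vanishes near $0$, Fourier inversion gives
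\begin{equation}\label{eq:moments}
 \int_{\mathbb R}x^jr(x)\dd x=0\quad(j\ge0).
\end{equation}
This way of producing vanishing moments is classical. For its use with Toeplitz symbols, see \cite{GV} and \cite{Qin}. With $w=x+iy$, our symbols are
\begin{equation}\label{eq:symbols}
 f(w)=r(x)e^{\sigma\overline w^2+(1-2\sigma)|w|^2},\quad
 g(w)=e^{\gamma w^2/2+(1-\gamma)|w|^2}.
\end{equation}

\begin{lemma}\label{lem:domain}
For the symbols \eqref{eq:symbols}, both $\widetilde T_f$ and $\widetilde T_g$ are defined on $\mathcal P$ and are nonzero there. Moreover, $f,g\in\mathcal D_c$, and
\begin{equation}\label{eq:Tg}
 (\widetilde T_gp)(z)=\gamma^{-1}e^{\sigma z^2}p(z/\gamma)\quad(p\in\mathcal P).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:growth}
 |f(w)|\le\|r\|_\infty e^{c|w|^2},\quad |g(w)|\le e^{(1-\gamma/2)|w|^2},
\end{equation}
and $1-\gamma/2<1/2<c$, so $f,g\in\mathcal D_c$. Lemma \ref{lem:scalar} with $\lambda=\gamma$ and $\varphi(w)=e^{\gamma w^2/2}p(w)$ evaluates \eqref{eq:toeplitz} as the right side of \eqref{eq:Tg}. This function lies in $F^2(\mathbb C)$ because $\sigma<1/2$, and it is nonzero when $p\ne0$.

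For $f$, apply Lemma \ref{lem:scalar} with $\lambda=2\sigma$ and $\varphi(w)=e^{aw+\sigma w^2}$, and substitute $\overline w$ for $w$. The result is
$$
 \frac1\pi\int_{\mathbb C}e^{sw+a\overline w+\sigma\overline w^2-2\sigma|w|^2}\dd V(w)
 =\gamma e^{\gamma as+\gamma s^2/2}\quad(a,s\in\mathbb C).
$$
The integrand is $O(e^{-\sigma|w|^2/2})$, locally uniformly in $(a,s)$. We may therefore differentiate $m$ times in $s$, put $s=it$ and $a=z+it$, and integrate against $\rho(t)\dd t$. Since $e^{2itx}=e^{itw+it\overline w}$, we obtain
$$
 \int_{\mathbb C}f(w)w^me^{z\overline w}\dd\mu(w)
 =\gamma\int_1^2\rho(t)Q_m(z,t)e^{i\gamma tz-3\gamma t^2/2}\dd t,
$$
where $Q_m$ is a polynomial and $Q_0=1$. The right side is bounded by a polynomial in $|z|$ times $e^{2\gamma|z|}$, so it lies in $F^2(\mathbb C)$. It is positive for $m=0$ and $z=0$, so $\widetilde T_f1\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
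The symbols \eqref{eq:symbols} are smooth. They are nonradial because $\partial_xf(0)=r'(0)\ne0$ and $g(1)\ne g(i)$. If $c\ge3/4$, then $\gamma\ge2$, and $g$ is bounded by \eqref{eq:growth}. In view of Lemma \ref{lem:domain}, only the product remains.

Let $p\in\mathcal P$ and $h=\widetilde T_gp$. Since $\sigma(w^2+\overline w^2-2|w|^2)=-4\sigma y^2$, equation \eqref{eq:Tg} gives
$$
 f(w)h(w)\overline{e_j(w)}e^{-|w|^2}=r(x)e^{-4\sigma y^2}q_j(x,y)
$$
with a polynomial $q_j$. This function is integrable on $\mathbb R^2$, and its integral in $x$ vanishes by \eqref{eq:moments}. Hence $h$ lies in the domain of $\widetilde T_f$, and $\widetilde T_fh=0$.
\end{proof}

\section{Concluding remarks}

The factorization shows where the second variable is needed in Theorem \ref{thm:main}. Identity \eqref{eq:identity} also holds with $B=A$, for instance for a quarter turn of $\mathbb C$. But then $(1-A)(1+iA)$ contains both the identity and the half turn. These cannot both arise from decaying Gaussians, since a matrix and its negative cannot both have positive definite real part. In two variables, $-I$ has square roots $E_1,E_2$ for which $I,E_1,E_2,E_1E_2$ are linearly independent. The single factor $U$ then gives all four matrices the real part $I/2$, as \eqref{eq:list} shows.

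Our arguments do not settle Question \ref{q:BL} for two bounded symbols on $\mathbb C$. In that case, Qin \cite[Corollary 1.6]{Qin2} has given a positive answer when the Fourier transforms of the two symbols satisfy a common cone support condition.

\end{document}
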